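\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Db}{\bar D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Zt}{\widetilde Z}
\newcommand{\adj}{\mathrm{adj}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}
\title{{\bf Bi-Hamiltonian Susy Generalized Harry Dym Equation with Any Number of Components}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}
{\bf Abstract}
\end{center}

We extend the two component $N=2$ supersymmetric generalized Harry Dym equation of Das and Popowicz to an integrable hierarchy for $n+2$ superfields, with $n$ arbitrary. We derive its Lax representation, a local Hamiltonian structure and infinitely many independent local charges in involution, and we give the third order flow in closed form. We then prove that the hierarchy has a compatible, nonlocal, second Hamiltonian structure and a hidden $N=4$ supersymmetry. Both properties appear to be new even for the two component equation. When the additional superfields are fermionic, a hodograph transformation splits the bosonic limit into two independent systems, with three and $2n+1$ components.

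\newpage

\section{Introduction}

The Harry Dym equation \cite{kruskal} has integrable extensions of two kinds. One may add dynamical variables, as in the coupled systems of \cite{af} and in the generalized Harry Dym equation of Popowicz \cite{pop}, which Sakovich transformed into the Hirota-Satsuma system \cite{sakovich}. One may also add supersymmetry (susy). Two nontrivial $N=2$ extensions with a single superfield were found in \cite{bdp} and were linked to $N=2$ KdV equations in \cite{tl}, and a third was found in \cite{tpl}. For a single superfield, a compatible pair of Hamiltonian operators is known from the $N=2$ Camassa-Holm and Hunter-Saxton equations \cite{pop2,ll}.

Das and Popowicz \cite{dp} combined the two kinds of extension. From a product of two supersymmetric operators they obtained an $N=2$ equation for two superfields, with one Hamiltonian structure. Their multi-Hamiltonian results concern two component reductions of its bosonic limit. We know of no extension of their equation to more superfields, and of no second Hamiltonian structure for the supersymmetric equation itself. Longer products are not a promising route, since already in the bosonic case Popowicz reports that the construction stops at two factors \cite{pop}.

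In this paper we keep two factors and replace one of the coefficients by a symmetric nonlocal operator. Let $f,g$ be bosonic superfields, and let $q$ be a vector of $2m$ bosonic and $l$ fermionic superfields with an orthosymplectic product $\la\,,\ra$. We put $n=2m+l$ and consider
\begin{equation}
L=\big(f+\la q,\Delta\partial^{-1}q\ra\big)^{-1}\Delta\, g^{-1}\Delta,\qquad
\frac{\partial L}{\partial t_j}=\Big[\big(L^{j+\frac12}\big)_{\geq2},L\Big],\quad j\geq1,
\label{lax}
\end{equation}
where $\Delta=-iD_1D_2$ and the products are compositions of operators. For all $m$ and $l$ we prove the following.
\begin{enumerate}
\item The flows (\ref{lax}) are induced by local evolution equations for $f,g,q$. For $q=0$ the first flow is the equation of \cite{dp}.
\item All the flows have $N=4$ supersymmetry.
\item They commute, they have a local Hamiltonian structure, and the traces of $L^{j-\frac12}$ are functionally independent local charges in involution.
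\item They have a second, nonlocal, Hamiltonian structure which is compatible with the first.
\end{enumerate}
For $m=0$ we also separate the bosonic limit of the first flow into two independent systems.

Two ideas are taken from earlier work. Terms of the form $q\Delta\partial^{-1}q$ were added to $N=2$ KdV operators by Krivonos, Pashnev and Popowicz \cite{kpp}, and they are analogs of the eigenfunction terms in the constrained KP hierarchy \cite{os}. Our second structure is a Dirac reduction of the quadratic bracket of Adler, Gelfand and Dickey \cite{adler,sts}. For matrix $N=2$ operators the usual proof of its Jacobi identity acquires an extra term, so we give that proof in full.

Section {\bf 2} recalls the two component equation and collects the operator identities that we need. In section {\bf 3} we construct the hierarchy and its hidden supersymmetry. The two Hamiltonian structures are derived in sections {\bf 4} and {\bf 5}. Section {\bf 6} treats the bosonic limit, and section {\bf 7} contains our conclusions.

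\section{Two Component Equation and $N=2$ Operators:}

Let $D_1,D_2$ be the supercovariant derivatives, with $D_1^2=D_2^2=\partial$ and $\{D_1,D_2\}=0$. We use
\[
D=\tfrac12(D_1+iD_2),\quad \Db=\tfrac12(D_1-iD_2),\quad \Delta=[D,\Db]=-iD_1D_2,\quad \Omega=\Delta\partial^{-1}.
\]
Then $D^2=\Db^2=0$, $\{D,\Db\}=\partial$ and
\begin{equation}
\Delta^2=\partial^2,\quad \Omega^2=1,\quad \Delta D=-D\Delta=D\partial,\quad \Db\Delta=-\Delta\Db=\Db\partial.
\label{alg}
\end{equation}
For a superfield $u$ of parity $|u|$ we have the operator identities
\begin{align}
\Delta u&=u\Delta+2(-1)^{|u|}\big((Du)\Db-(\Db u)D\big)+(\Delta u),\label{leibniz}\\
\Delta u\Delta&=u\partial^2+2\big((Du)\Db+(\Db u)D\big)\partial+(\Delta u)\Delta\qquad(u\ \mbox{even}).\label{dud}
\end{align}
All superfields are complex and periodic in $x$. We assume that $f,g$ are invertible and fix $a=f^{-1/2}$, $b=g^{-1/2}$. The Lax operator of \cite{dp} is $f^{-1}\Delta g^{-1}\Delta$. With time rescaled by a factor of 4, the equation found there is
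\begin{equation}
f_t=-\tfrac12\Delta\big(b^3\Delta a\big)_x,\qquad g_t=-\tfrac12\Delta\big(a^3\Delta b\big)_x.
\label{DP}
\end{equation}

We work with even pseudo-differential operators
\[
P=\sum_{k\leq k_0}\big(u_k+\beta_k\Db+\bar\beta_kD+v_k\Delta\big)\partial^k,
\]
and assign order $1$ to $\partial,\Delta$ and order $\frac12$ to $D,\Db$. The parts with $k\geq0$ and $k<0$ are $P_+\in{\cal A}_+$ and $P_-\in{\cal A}_-$. We write $\res P=v_{-1}$ and $\Tr P=\int\res P$, where $\int u=\oint \mathrm{d}x\,(\Delta u)|$ and the bar means $\theta_1=\theta_2=0$. We use the standard fact that $\Tr(PQ)=\Tr(QP)$ \cite{trace}. The formal adjoint commutes with the two projections, and $\Delta^*=\Delta$, $\Omega^*=-\Omega$. The symbol ``$+\,\adj$'' adds the adjoint of all the preceding terms, and $P(u)$ is the result of applying $P$ to $u$. Since $P_-$ is $(\res P)\Omega$ plus terms of negative order,
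\begin{equation}
(P_-Q_-)_+=\res P\,\res Q,\qquad \res(P_-Q_-)=0.
\label{minus}
\end{equation}

Let ${\cal A}_1$ be the space of operators
\[
\pi=\kappa\partial+\beta\Db+\bar\beta D+c.
\]
By (\ref{alg}), ${\cal A}_+={\cal A}_+\Delta\oplus{\cal A}_1$ and ${\cal A}_-\Delta={\cal A}_1\oplus{\cal A}_-$. The projection used in \cite{bdp,dp} is therefore
\[
P_{\geq2}=(P\Delta^{-1})_+\Delta.
\]
The symmetric part of $\pi$ is a multiplication operator,
\begin{equation}
\pi+\pi^*=2c-\kappa_x+(\Db\beta)+(D\bar\beta).
\label{sym}
\end{equation}
From (\ref{leibniz}) we obtain the unique decomposition $\Delta\pi=\tilde\pi\Delta+C(\pi)$ with $\tilde\pi\in{\cal A}_+$ and $C(\pi)\in{\cal A}_1$:
\begin{align}
\tilde\pi&=\kappa\partial+(2D\kappa-\beta)\Db+(2\Db\kappa-\bar\beta)D+c+(\Db\beta)+(D\bar\beta),\nonumber\\
C(\pi)&=(\Delta\kappa+\Db\beta-D\bar\beta)\partial+(\Delta\beta+2Dc)\Db+(\Delta\bar\beta-2\Db c)D+(\Delta c).
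\label{division}
\end{align}
For the superconformal generators
\[
K^{\pm}_z=z\partial+(Dz)\Db+(\Db z)D\pm\tfrac12z_x,
\]
these formulas give
\begin{equation}
(K_z^-)^*=-K_z^+,\qquad \Delta K_z^--K_z^+\Delta=-\tfrac12(\Delta z_x).
\label{cov}
\end{equation}

Finally, suppose that $Z^*=-Z$ and $\res Z=z$. We claim that
\begin{equation}
(Z_-\Delta)_+=K_z^-,\qquad (\Delta Z_-)_+=K_z^+,\qquad \Delta(Z\Delta)_++\adj=-\tfrac12(\Delta z_x).
\label{anti}
\end{equation}
Indeed, $Z_--\frac12(z\Omega+\Omega z)$ is antisymmetric and has negative order. The operators $\beta\Db\partial^{-1}$, $\bar\beta D\partial^{-1}$ and $v\Delta\partial^{-2}$ are symmetric to leading order. The difference is therefore a multiple of $\partial^{-1}$ plus terms of order below $-1$, and it does not contribute to $(Z_-\Delta)_+$. Now (\ref{dud}) gives the first formula. The second follows by taking adjoints, and the third follows from (\ref{cov}).

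\section{Multi-Component Susy Generalized Harry Dym Equation:}

Let $V$ be a super vector space of dimension $(2m|l)$ with a nondegenerate, even, graded antisymmetric form. We take $q=\sum q_\mu e_\mu$ to be even, so that each unconstrained superfield $q_\mu$ has the parity of the basis vector $e_\mu$. For even vectors $\la\xi,\eta\ra=-\la\eta,\xi\ra$, and so bosonic and fermionic components can be treated together.

Define the scalar operator $\Omega_{\xi,\eta}$ by $\Omega_{\xi,\eta}(\psi)=\la\xi,\Omega(\eta\psi)\ra$. It satisfies
\begin{equation}
\Omega_{\xi,\eta}^*=\Omega_{\eta,\xi},\qquad \res\Omega_{\xi,\eta}=\la\xi,\eta\ra,\qquad (P_+\Omega_{\xi,\eta})_-=\Omega_{P_+(\xi),\eta}.
\label{rank}
\end{equation}
The last formula holds because $\partial\Omega$, $D\Omega$, $\Db\Omega$ and $\Delta\Omega$ are differential operators. By (\ref{leibniz}), $(\Delta\Omega_{\xi,q})_+$ is the element of ${\cal A}_1$ with
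\begin{gather*}
\kappa=\la\xi,q\ra,\qquad \beta=2\la D\xi,q\ra,\qquad \bar\beta=2\la\Db\xi,q\ra,\\
c=\la\xi,q_x\ra+2\la D\xi,\Db q\ra+2\la\Db\xi,Dq\ra.
\end{gather*}
Hence (\ref{sym}) and (\ref{rank}) give
\begin{gather}
\Delta\Omega_{\xi,q}+\adj=\xi\diamond q+\Omega_{\Delta\xi,q}+\Omega_{q,\Delta\xi},\label{diamond}\\
\xi\diamond q=\la\xi,q\ra_x+2\la D\xi,\Db q\ra+2\la\Db\xi,Dq\ra.\nonumber
\end{gather}

The Lax operator (\ref{lax}) is a ratio of two symmetric operators,
\[
L=M^{-1}S,\qquad M=f+\Omega_{q,q},\qquad S=\Delta G\Delta,\qquad G=g^{-1}.
\]
Since $\la q,q\ra=0$, the operator $\Omega_{q,q}$ has negative order. Thus $M$ is invertible, and (\ref{minus}) shows that
\begin{equation}
(P_-M)_+=(MP_-)_+=0\qquad\mbox{for all } P.
\label{PM}
\end{equation}
The leading term of $L$ is $a^2b^2\partial^2$, so $L$ has a unique square root $R=ab\,\partial+\cdots$. It is found order by order, and its coefficients are differential polynomials in $a^{\pm1},b^{\pm1},q$. From $L^*=MLM^{-1}$ and uniqueness we get $R^*=-MRM^{-1}$. Consequently the operators
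\begin{equation}
Z_j=R^{2j-1}M^{-1},\qquad \Zt_j=G\Delta Z_{j-1}\Delta G
\label{Zj}
\end{equation}
are antisymmetric. They satisfy
\begin{equation}
Z_{j+1}M=Z_jS=R^{2j+1},\qquad G\Delta Z_jM=\Zt_j\Delta.
\label{rec}
\end{equation}

To any two antisymmetric operators $Z,\Zt$ we attach the superfields
\begin{equation}
z=\res Z,\qquad w=\res\Zt,\qquad \zeta=Z_+(q),
\label{data}
\end{equation}
and the evolution equations
\begin{equation}
\begin{gathered}
f_t=-\tfrac12\Delta w_x+\xi\diamond q,\qquad g_t=-\tfrac12\Delta z_x,\qquad q_t=\Delta\xi,\\
g\,\xi=\Delta\zeta+K_z^+(q).
\end{gathered}
\label{D1}
\end{equation}
The $j$th flow of our hierarchy is the local system (\ref{D1}) with $Z=Z_j$ and $\Zt=\Zt_j$.

Let us show that it implies (\ref{lax}). Put $T=G(\Delta Z)_+$. Then $\xi=T(q)$ by (\ref{anti}), and $(TM)_-=\Omega_{\xi,q}$ by (\ref{rank}). For arbitrary $Z,\Zt$, the identities (\ref{anti}) and (\ref{diamond}) turn (\ref{D1}) into
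\begin{equation}
g_t=\Delta(Z\Delta)_++\adj,\qquad M_t=\Delta(\Zt\Delta)_++\Delta(TM)_-+\adj.
\label{D1op}
\end{equation}
For the $j$th flow, (\ref{PM}) and (\ref{rec}) give $(TM)_+=(\Zt_j\Delta)_+$. Moreover,
\[
P_j:=(R^{2j+1})_{\geq2}=(Z_j\Delta)_+G\Delta,\qquad P_j^*=-\Delta T.
\]
Using $S_t=-\Delta Gg_tG\Delta$, we conclude that
\begin{equation}
M_{t_j}=-P_j^*M-MP_j,\qquad S_{t_j}=-P_j^*S-SP_j,\qquad q_{t_j}=-P_j^*(q).
\label{pair}
\end{equation}
The first two equations give $L_{t_j}=[P_j,L]$, as required.

In section {\bf 4} we show that $z,w,\zeta$ for the $j$th flow are the variational derivatives of
\begin{equation}
H_j=-\frac{2}{2j-1}\Tr R^{2j-1},
\label{Hj}
\end{equation}
normalized by
\begin{equation}
\delta H=\int\big(z\,\delta f+w\,\delta g+2\la\zeta,\delta q\ra\big).
\label{grad}
\end{equation}
To write out the first flow we therefore need only $\rho=\res R$. Put $\alpha=\la q,Dq\ra$ and $\bar\alpha=\la q,\Db q\ra$. Up to multiples of $\partial^{-1}$ and terms of order below $-1$,
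\begin{align*}
M&=f+2(\alpha\Db-\bar\alpha D)\partial^{-1}-\la q,q_x\ra\Delta\partial^{-2},\\
M^{-1}&=a^2-2a^4(\alpha\Db-\bar\alpha D)\partial^{-1}+\big(a^4\la q,q_x\ra-4a^6\alpha\bar\alpha\big)\Delta\partial^{-2}.
\end{align*}
Write $R=ab\,\partial+\beta\Db+\bar\beta D+c+\rho\,\Omega+\cdots$ and expand $S$ by (\ref{dud}). The terms of order $\frac32$ and the coefficient of $\Delta$ in $R^2=M^{-1}S$ give
\begin{align*}
\beta&=2aDb-a^3b\alpha,\qquad \bar\beta=2a\Db b+a^3b\bar\alpha,\\
2ab\rho+\beta\bar\beta&=a^2\Delta(b^2)+b^2\big(a^4\la q,q_x\ra-4a^6\alpha\bar\alpha\big)-4a^4b(\alpha\Db b+\bar\alpha Db).
\end{align*}
Solving for $\rho$, we find
\begin{equation}
H_1=-2\int\Big(a\Delta b+\tfrac12a^3b\la q,q_x\ra-a^3(\alpha\Db b+\bar\alpha Db)-\tfrac32a^5b\,\alpha\bar\alpha\Big).
\label{H1}
\end{equation}
The multi-component susy generalized Harry Dym equation is thus (\ref{D1}) with
\begin{align}
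z&=a^3\Big(\Delta b+\tfrac32a^2b\la q,q_x\ra-3a^2(\alpha\Db b+\bar\alpha Db)-\tfrac{15}{2}a^4b\,\alpha\bar\alpha\Big),\nonumber\\
w&=b^3\Big(\Delta a+\tfrac12a^3\la q,q_x\ra-\Db(a^3\alpha)-D(a^3\bar\alpha)-\tfrac32a^5\alpha\bar\alpha\Big),\label{explicit}\\
\zeta&=a^3b\,q_x+\gamma\Db q+\bar\gamma Dq+\tfrac12\big((a^3b)_x-\Db\gamma-D\bar\gamma\big)q,\nonumber
\end{align}
where $\gamma=2a^3Db-3a^5b\alpha$ and $\bar\gamma=2a^3\Db b+3a^5b\bar\alpha$. The vector $q$ enters the equations for both $f$ and $g$, and for $q=0$ we recover (\ref{DP}).

Next we show that every flow has two further supersymmetries. Let $E=\epsilon D+\bar\epsilon\Db$, with odd constants $\epsilon,\bar\epsilon$, and put
\begin{equation}
\delta f=E(f)-2\epsilon\alpha+2\bar\epsilon\bar\alpha,\qquad \delta g=-E(g),\qquad \delta q=E(q).
\label{N4}
\end{equation}
By (\ref{alg}), $E\Delta=-\Delta E$ and $[E,\Omega]=-2\epsilon D+2\bar\epsilon\Db$. Hence (\ref{N4}) says that $\delta M=[E,M]$ and $\delta S=[E,S]$, which implies $\delta R=[E,R]$. The commutator with $E$ preserves ${\cal A}_+\Delta$, because $E$ anticommutes with $\Delta$. It also preserves ${\cal A}_1\oplus{\cal A}_-$, because $[E,{\cal A}_1]\subset{\cal A}_1$ and the elements of $[E,{\cal A}_-]$ have order at most $\frac12$. Therefore $\delta P_j=[E,P_j]$. Since $E^*=-E$, the equations (\ref{pair}) are invariant.

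The commutator of two transformations (\ref{N4}) is the same translation on all the fields, because $[E_1,E_2]=(\epsilon_2\bar\epsilon_1-\epsilon_1\bar\epsilon_2)\partial$. They are built from covariant derivatives, so they commute with the manifest supersymmetry transformations. Together the two sets generate $N=4$ supersymmetry.

\section{Local Hamiltonian Structure:}

For any functional $H$, the gradient (\ref{grad}) and the formulas (\ref{D1}) define a vector field, which we denote by ${\cal D}_1\delta H$. We show that the differential operator ${\cal D}_1$ is Hamiltonian and that the $j$th flow is ${\cal D}_1\delta H_j$.

For antisymmetric $Z,\Zt$, the identities (\ref{minus}) and (\ref{rank}) give
\begin{equation}
\Tr\big(Z\delta M+\Zt\delta g\big)=\int\big(z\,\delta f+w\,\delta g+2\la\zeta,\delta q\ra\big),
\label{pairing}
\end{equation}
with $z,w,\zeta$ as in (\ref{data}). Since $\delta L=-M^{-1}\delta M\,L-M^{-1}\Delta G\,\delta g\,G\Delta$, we have
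\[
\delta H_j=-\Tr\big(R^{2j-3}\delta L\big)=\Tr\big(Z_j\delta M+\Zt_j\delta g\big).
\]
This proves the statement about the flows.

Integration by parts gives $\int z\,(\xi\diamond q)=2\int\la K_z^+(q),\xi\ra$. The derivative of a functional $H'$ along ${\cal D}_1\delta H$ is therefore
\begin{equation}
\{H',H\}_1=\int\Big(-\tfrac12z'\Delta w_x-\tfrac12w'\Delta z_x+2g\la\xi',\xi\ra\Big),
\label{br1}
\end{equation}
which is antisymmetric. In the Jacobi identity the terms with second variations cancel, so we may hold the three gradients fixed \cite{olver}. Label them by $1,2,3$. The derivative of the bracket of the first two along the vector field of the third is
\[
\int\Big((\Delta z_{3x})\la\xi_1,\xi_2\ra+2\la K^+_{z_1}\Delta\xi_3,\xi_2\ra+2\la\xi_1,K^+_{z_2}\Delta\xi_3\ra\Big).
\]
In the cyclic sum, the terms which contain $z_3$ explicitly add up to
\[
\int\Big((\Delta z_{3x})\la\xi_1,\xi_2\ra+2\big\la(K^+_{z_3}\Delta-\Delta K^-_{z_3})\xi_2,\xi_1\big\ra\Big).
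\]
This vanishes by (\ref{cov}), and the same holds for $z_1$ and $z_2$. Thus ${\cal D}_1$ is Hamiltonian.

The Lax equation implies $R_{t_j}=[P_j,R]$, so every $H_k$ is conserved by every flow. In other words $\{H_k,H_j\}_1=0$, and by the Jacobi identity the flows commute. The independence of the charges is proved at the end of the next section.

\section{Second Hamiltonian Structure:}

The second structure is nonlocal, and we begin by specifying its domain, in the manner of \cite{dorfman}. We call $H$ admissible if there are antisymmetric $Z,\Zt$ and an operator $\pi\in{\cal A}_1$, depending smoothly on the fields, such that $\delta H=\Tr(Z\delta M+\Zt\delta g)$ and
\begin{equation}
C(\pi)=gK_w^--\big(\Delta(ZM)_-\big)_+=gK_w^--\big(K_z^+M+\Delta\Omega_{\zeta,q}\big)_+.
\label{constraint}
\end{equation}
The two expressions agree by (\ref{anti}), (\ref{rank}) and (\ref{PM}). We define ${\cal D}_2\delta H$ by
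\begin{equation}
\begin{gathered}
f_t=(\pi^*M+M\pi)_+,\qquad g_t=-\tilde\pi g-g\tilde\pi^*,\qquad q_t=Q(q),\\
Q=(MZ)_++\pi^*.
\end{gathered}
\label{D2}
\end{equation}
Both $(\pi^*M)_+$ and $\tilde\pi g$ lie in ${\cal A}_1$, so $f_t$ and $g_t$ are superfields by (\ref{sym}). The operator $(MZ)_+M+\adj=M(ZM)_--(MZ)_-M$ has no differential part, by (\ref{PM}). Hence (\ref{D2}) and (\ref{rank}) give
\begin{equation}
M_t=QM+MQ^*.
\label{D2op}
\end{equation}
For the equation (\ref{DP}), the structure is simply
\[
f_t=\pi^*f+f\pi,\qquad g_t=-\tilde\pi g-g\tilde\pi^*,\qquad C(\pi)=gK^-_w-K_z^+f.
\]

At a generic point, admissibility places only finitely many linear conditions on the gradient, as is usual for an operator containing $\partial^{-1}$. Indeed, (\ref{division}) shows that (\ref{constraint}) is a triangular system with $\Delta$ on the diagonal, so only zero Fourier modes can obstruct it. To obtain $\zeta=Z_+(q)$ it is enough that $\int(\zeta_\mu q_\nu+\zeta_\nu q_\mu)=0$. We show this for bosonic components; the sign rule gives the general case. When the derivatives of $q$ span $V$ everywhere, there are differential operators $F^\mu$ with $F^\mu(q_\nu)=\delta^\mu_\nu$. Write $\frac12(\zeta_\mu q_\nu+\zeta_\nu q_\mu)=\Db\beta_{\mu\nu}+D\bar\beta_{\mu\nu}$, with $\beta_{\mu\nu},\bar\beta_{\mu\nu}$ symmetric. Then
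\[
Z_+=\zeta_\mu F^\mu-F^{\mu*}\zeta_\mu+F^{\mu*}\big(\zeta_\mu q_\nu-2\beta_{\mu\nu}\Db-2\bar\beta_{\mu\nu}D\big)F^\nu
\]
is antisymmetric by (\ref{sym}), and $Z_+(q)=\zeta$.

We first prove that all the $H_j$ are admissible, with local $\pi$, and that
\begin{equation}
{\cal D}_2\,\delta H_1=0,\qquad {\cal D}_2\,\delta H_{j+1}={\cal D}_1\,\delta H_j,\quad j\geq1.
\label{lenard}
\end{equation}
For $H_{j+1}$, $j\geq0$, take $Z=Z_{j+1}$, $\Zt=\Zt_{j+1}$ and $\pi=(ZM)_+-P_j$, which lies in ${\cal A}_1$ by (\ref{rec}). From (\ref{rec}) and (\ref{anti}) we have $(\Delta ZM)_+=g\Zt_+\Delta+gK_w^-$. It follows that
\[
\Delta\pi=\big(g\Zt_+-\Delta(Z_j\Delta)_+G\big)\Delta+gK_w^--\big(\Delta(ZM)_-\big)_+.
\]
The last two terms lie in ${\cal A}_1$. Thus (\ref{constraint}) holds and $\tilde\pi=g\Zt_+-\Delta(Z_j\Delta)_+G$. Substitution in (\ref{D2}) gives $g_t=\Delta(Z_j\Delta)_++\adj$ and $Q=-P_j^*$. By (\ref{D1op}), (\ref{pair}) and (\ref{D2op}), this is the $j$th flow. For $j=0$ it vanishes, because $P_0=R_{\geq2}=0$.

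We now prove that the bracket defined by ${\cal D}_2-\lambda^{-1}{\cal D}_1$ on admissible functionals is antisymmetric and satisfies the Jacobi identity, for every $\lambda\neq0$. Let $T=G(\Delta Z)_+$ as before, and introduce
\begin{equation}
\Lambda=\begin{pmatrix}\lambda M&\Delta\\ \Delta&g\end{pmatrix},\qquad
X=\begin{pmatrix}\lambda^{-1}Z&-Y\\ Y^*&\Zt\end{pmatrix},\qquad
Y=\pi\Delta^{-1}-\lambda^{-1}T^*.
\end{equation}
From here on the adjoint includes transposition and $\Tr$ includes the matrix trace. Then $\Lambda^*=\Lambda$, $X^*=-X$ and $\delta H=\Tr(X\delta\Lambda)$. Put $A=\Lambda X$ and $B=X\Lambda=-A^*$, and consider the Adler map
\[
J(X)=A_+\Lambda-\Lambda B_+=A_+\Lambda+\adj.
\]
Using (\ref{PM}), we find
\[
A_+=\begin{pmatrix}Q-\lambda^{-1}\Delta T&\ (MT^*)_++(\Delta\Zt)_+\\[2pt] 0&\ g\Zt_+-\tilde\pi+\lambda^{-1}\Delta T^*\end{pmatrix}.
\]
Since $g(TM)_+=(\Delta ZM)_+$, the entries of $J(X)$ are
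\begin{align*}
J_{21}&=C(\pi)-gK_w^-+\big(\Delta(ZM)_-\big)_+,\\
J_{11}&=\lambda\big(QM+MQ^*\big)-\big(\Delta(\Zt\Delta)_++\Delta(TM)_-+\adj\big),\\
J_{22}&=-\tilde\pi g-g\tilde\pi^*-\lambda^{-1}\big(\Delta(Z\Delta)_++\adj\big),
\end{align*}
and $J_{12}=J_{21}^*$. The off-diagonal entries vanish by (\ref{constraint}). Comparison with (\ref{D1op}), (\ref{D2}) and (\ref{D2op}) shows that
\begin{equation}
J(X)=v\Lambda,\qquad v=({\cal D}_2-\lambda^{-1}{\cal D}_1)\delta H,
\label{tangent}
\end{equation}
where $v\Lambda$ is the derivative of $\Lambda$ along $v$.

Take three admissible functionals, with data $X_i,A_i,B_i,v_i$, and write $\hat A=\frac12(A_+-A_-)$. Then $J(X)=\hat A\Lambda-\Lambda\hat B$, and the bracket of the first two functionals is
\[
\Tr\big(X_1J(X_2)\big)=\Tr\big(A_1\hat A_2-B_1\hat B_2\big).
\]
By (\ref{minus}) this is antisymmetric. In particular it does not depend on the choice of $Z,\Zt,\pi$ for either functional.

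The Jacobi identity states that the cyclic sum of $v_3\Tr(X_1J(X_2))$ vanishes. The terms in which $X_1$ is differentiated are
\[
\Tr\big((v_3X_1)(v_2\Lambda)-(v_2X_1)(v_3\Lambda)\big).
\]
They vanish because the one-form $\Tr(X_1\delta\Lambda)$ is exact, and the same holds for $X_2$ and $X_3$. The terms in which $\Lambda$ is differentiated form the alternating sum, over permutations of $1,2,3$, of
\[
\Tr\big(\hat A_3A_1\hat A_2-\Lambda\hat B_3X_1\hat A_2-X_1\hat A_3\Lambda\hat B_2+B_1\hat B_3\hat B_2\big).
\]
The sum of the two middle terms is symmetric in $2,3$ and drops out. We are left with $\Phi(A)-\Phi(B)$, where
\begin{align}
\Phi(A)&=\sum_{\rm cyclic}\Tr\big(A_1[\hat A_2,\hat A_3]\big)\nonumber\\
&=-\tfrac14\Tr\big(A_1[A_2,A_3]\big)+\int{\rm tr}\big(\res A_1[\res A_2,\res A_3]\big).
\label{anomaly}
\end{align}
To get the second line, split each $A_i$ into its two projections. A term has the coefficient $\frac34$ if the three projections are of the same kind, and $-\frac14$ otherwise. The term with three differential parts has zero trace, and the term with three integral parts is evaluated with $\Omega^3=\Omega$.

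The first term in (\ref{anomaly}) is the same for $A$ and $B$, by cyclicity of the trace. The second is the extra term mentioned in the introduction. To handle it, let $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The part of order one in $J(X)=\Lambda B_--A_-\Lambda$ is $(\sigma\res B-(\res A)\sigma)\partial$. By (\ref{tangent}), however, $J(X)$ has order at most zero. Hence $\res B_i=\sigma(\res A_i)\sigma$, and $\Phi(A)=\Phi(B)$. This proves the Jacobi identity for all $\lambda$. Therefore ${\cal D}_2$ is Hamiltonian and compatible with ${\cal D}_1$, and by (\ref{lenard}) the hierarchy is bi-Hamiltonian.

It remains to prove that the charges are independent. Set $q=0$ and expand about $f=g=1$. At that point $R=\partial$, all the gradients vanish, and so does the operator $\pi$ used above for $j\geq1$. To first order (\ref{constraint}) reads $C(\pi)=K_w^--K_z^+$. On nonzero Fourier modes, (\ref{division}) gives
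\[
c=-\tfrac12\Omega(w+z),\quad \beta=-2\partial^{-1}Dz,\quad \bar\beta=2\partial^{-1}\Db z,\quad \kappa=\Delta^{-1}(w+z).
\]
Then $f_t=\pi+\pi^*=-2\Omega(w)$, and (\ref{lenard}) becomes $w_{j+1}=\frac14\partial^2w_j$ for $w_j=\delta H_j/\delta g$. With $f=1+\varphi$, (\ref{explicit}) gives $w_1=-\frac12\Delta\varphi$. Thus, to first order,
\[
w_j=-\tfrac12\big(\tfrac14\partial^2\big)^{j-1}\Delta\varphi,\qquad \varphi_{t_j}=4^{-j}\partial^{2j+1}\varphi.
\]
Let $\varphi$ be a small sum of $k$ modes whose wave numbers have distinct nonzero squares. Then $w_1,\dots,w_k$ are linearly independent, by the Vandermonde determinant. Hence the $H_j$ are functionally independent and their flows are linearly independent.

\section{Bosonic Limit and the Hodograph Transformation:}

Let all the components of $q$ be fermionic, which is possible for every $n$. The bosonic limit has the $2n+4$ variables
\[
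f_0=f|,\quad g_0=g|,\quad p=Dq|,\quad \bar p=\Db q|,\quad u=\Delta f|+4\,p\cdot\bar p,\quad v=\Delta g|.
\]
On $p$ and $\bar p$ the form is symmetric, and we write it as a dot product. In this section a field used as a subscript of $H$ denotes a variational derivative. By (\ref{leibniz}) and (\ref{grad}),
\begin{gather*}
H_u=z|,\qquad H_v=w|,\qquad H_{f_0}=\Delta z|,\qquad H_{g_0}=\Delta w|,\\
H_{\bar p}=4(D\zeta|-H_up),\qquad H_p=-4(\Db\zeta|+H_u\bar p).
\end{gather*}
Put $\eta=D\xi|$ and $\bar\eta=\Db\xi|$. Then $\Delta(\xi\diamond q)|=4(\eta_x\cdot\bar p-\bar\eta_x\cdot p)$, and the components of (\ref{D1}) fall into two blocks. The first is
\begin{equation}
u_t=-\tfrac12\partial^3H_v,\qquad v_t=-\tfrac12\partial^3H_u,
\label{block1}
\end{equation}
and the second is
\begin{equation}
\begin{aligned}
f_{0t}&=-\tfrac12\partial H_{g_0}+2(\eta\cdot\bar p+\bar\eta\cdot p),&\qquad g_{0t}&=-\tfrac12\partial H_{f_0},\\
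p_t&=-\eta_x,& g_0\eta&=-\tfrac14\partial H_{\bar p}+\tfrac12H_{f_0}p,\\
\bar p_t&=\bar\eta_x,& g_0\bar\eta&=-\tfrac14\partial H_p-\tfrac12H_{f_0}\bar p.
\end{aligned}
\label{block2}
\end{equation}

The block (\ref{block2}) is covariant under changes of $x$ when $f_0,g_0,p,\bar p$ transform as densities of weight one. If $H$ depends on these fields only through $f_0g_0$, its flow is such a change of $x$:
\begin{equation}
\phi_t=(\varepsilon\phi)_x\quad\mbox{for}\ \phi=f_0,g_0,p,\bar p,\qquad \varepsilon=-\frac12\frac{\delta H}{\delta(f_0g_0)}.
\label{diffeo}
\end{equation}
By antisymmetry of the bracket, a Hamiltonian which is invariant under changes of $x$ leaves $f_0g_0$ fixed.

Now write
\begin{gather*}
f_0=\frac{e^{-W}}{U},\quad g_0=\frac{e^{W}}{U},\quad r=Ue^{W/2}p,\quad \bar r=Ue^{W/2}\bar p,\quad \partial_y=U\partial_x,\\
h=\tfrac12W_y,\qquad I_2=r\cdot\bar r_y-\bar r\cdot r_y,\qquad I_4=r^2\bar r^2-(r\cdot\bar r)^2.
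\end{gather*}
The fields $W,r,\bar r$ are scalars. Evaluating (\ref{H1}) with (\ref{leibniz}), we obtain $H_1=H'+H''$, where
\[
H'=\frac12\oint\mathrm{d}x\,\Big(\frac{U_x^2}{U}-U^3uv\Big),\qquad
H''=-2\oint\frac{\mathrm{d}x}{U}\,\big(h^2+I_2+3I_4\big).
\]
The functional $H''$ is invariant under changes of $x$ and does not contain $u,v$. Hence $U,u,v$ are moved by $H'$ alone, and (\ref{block1}), (\ref{diffeo}) give the closed system
\begin{equation}
U_t=\tfrac14U^3U_{xxx}+\tfrac38U^2(U^4uv)_x,\qquad u_t=\tfrac14(U^3u)_{xxx},\qquad v_t=\tfrac14(U^3v)_{xxx}.
\label{three}
\end{equation}
Since it is unchanged when we set $W=0$ and $r=\bar r=0$, it is the three component reduction of \cite{dp}. Here it arises without any constraint on the fields.

For $H'$ we have $\varepsilon=-\frac14U^2U_{xx}+\frac18UU_x^2-\frac38U^5uv$ and $(1/U)_t=(\varepsilon/U)_x$. The hodograph transformation is
\[
\mathrm{d}y=U^{-1}(\mathrm{d}x+\varepsilon\,\mathrm{d}t),\qquad \tau=t.
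\]
It takes (\ref{three}) to the three coupled MKdV equations of \cite{dp}. Since $\partial_t=\partial_\tau+\varepsilon\partial_x$, it also removes the action of $H'$ on the scalars $W,r,\bar r$. These are then moved by $H''$ alone. By covariance we may evaluate (\ref{block2}) in the coordinate $y$, setting $U=1$ after the variation. We find $f_0H''_{f_0}=\Sigma$, $H''_{\bar p}=4e^{W/2}s$ and $H''_p=-4e^{W/2}\bar s$, where
\begin{gather*}
\Sigma=h^2-h_y+3I_2+15I_4,\\
s=r_y-3r^2\bar r+3(r\cdot\bar r)r,\qquad \bar s=\bar r_y+3\bar r^2r-3(r\cdot\bar r)\bar r.
\end{gather*}
Substitution in (\ref{block2}) gives the polynomial system
\begin{align}
h_\tau&=-\tfrac14\big(\Sigma_y+2h\Sigma\big)_y,\nonumber\\
r_\tau&=s_{yy}+(h_y-h^2)s-\tfrac12\Sigma r_y-\tfrac34\Sigma_yr,\label{vector}\\
\bar r_\tau&=\bar s_{yy}+(h_y-h^2)\bar s-\tfrac12\Sigma\bar r_y-\tfrac34\Sigma_y\bar r.\nonumber
\end{align}
It has $2n+1$ components and contains none of $U,u,v$.

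For $n=0$ it is the MKdV equation $h_\tau=\frac14(h_{yy}-2h^3)_y$. Das and Popowicz observed that the equation for $W$ closes on itself, although $W$ still enters two of their other equations, and they went on to set $W=0$. The calculation above shows that this loses nothing: after the hodograph transformation, their four component system is the direct sum of their three component system and the potential MKdV equation.

\section{Conclusion:}

We have extended the susy generalized Harry Dym equation from two superfields to any larger number. Each member of the family has a Lax representation, commuting local flows, infinitely many independent local charges, two compatible Hamiltonian structures and $N=4$ supersymmetry. The case $n=0$ supplies a second Hamiltonian structure and two further supersymmetries for the equation of \cite{dp}. Our second structure is nonlocal, and we have not determined whether a local one exists. The separation of the bosonic limit has been carried out for the third order flow with fermionic $q$, and we leave the case of bosonic components open.

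\begin{thebibliography}{99}

\bibitem{kruskal} M. D. Kruskal, Lecture Notes in Physics {\bf 38} (Springer, 1975) 310.

\bibitem{af} M. Antonowicz and A. P. Fordy, J. Phys. {\bf A21} (1988) L269.

\bibitem{pop} Z. Popowicz, {\it The generalized Harry Dym equation}, arXiv:nlin/0305041.

\bibitem{sakovich} S. Yu. Sakovich, {\it Transformation of a generalized Harry Dym equation into the Hirota-Satsuma system}, arXiv:nlin/0309077.

\bibitem{bdp} J. C. Brunelli, A. Das and Z. Popowicz, J. Math. Phys. {\bf 44} (2003) 4756, arXiv:nlin/0304047.

\bibitem{tl} K. Tian and Q. P. Liu, {\it The transformations between $N=2$ supersymmetric KdV and HD equations}, arXiv:1108.2110.

\bibitem{tpl} K. Tian, Z. Popowicz and Q. P. Liu, {\it A non-standard Lax formulation of the Harry Dym hierarchy and its supersymmetric extension}, arXiv:1110.2023.

\bibitem{pop2} Z. Popowicz, {\it A 2-component or $N=2$ supersymmetric Camassa-Holm equation}, arXiv:nlin/0509050.

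\bibitem{ll} J. Lenells and O. Lechtenfeld, {\it On the $N=2$ supersymmetric Camassa-Holm and Hunter-Saxton equations}, arXiv:0809.0077.

\bibitem{dp} A. Das and Z. Popowicz, {\it Bosonic reduction of susy generalized Harry Dym equation}, arXiv:nlin/0404017.

\bibitem{kpp} S. Krivonos, A. Pashnev and Z. Popowicz, Mod. Phys. Lett. {\bf A13} (1998) 1435, arXiv:solv-int/9802003.

\bibitem{os} W. Oevel and W. Strampp, Commun. Math. Phys. {\bf 157} (1993) 51.

\bibitem{adler} M. Adler, Invent. Math. {\bf 50} (1979) 219; L. A. Dickey, {\it Soliton Equations and Hamiltonian Systems} (World Scientific, 1991).

\bibitem{sts} M. A. Semenov-Tian-Shansky, Funct. Anal. Appl. {\bf 17} (1983) 259.

\bibitem{trace} P. Labelle and P. Mathieu, J. Math. Phys. {\bf 32} (1991) 923; W. Oevel and Z. Popowicz, Commun. Math. Phys. {\bf 139} (1991) 441.

\bibitem{olver} P. J. Olver, {\it Applications of Lie Groups to Differential Equations}, 2nd ed. (Springer, 1993), section 7.1.

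\bibitem{dorfman} I. Dorfman, {\it Dirac Structures and Integrability of Nonlinear Evolution Equations} (Wiley, 1993).

\end{thebibliography}

\end{document}
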